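# Zero modes of the Wess-Zumino-Novikov-Witten model for an arbitrary simple group: Euler angles and real Poisson brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bring the symplectic form of the chiral Wess-Zumino-Novikov-Witten zero modes to canonical form for every simple Lie group and every constant exchange $r$-matrix, using one complex Euler rotation for each positive root. For compact groups we find all conjugation invariant domains on which a monodromy dependent $r$-matrix can make the Poisson brackets real. The whole group is never one of them.

## 1. Introduction

A chiral field of the Wess-Zumino-Novikov-Witten (WZNW) model at level $k$ is the product of a field with diagonal monodromy $M_p$ and a constant group element $a$. The *zero modes* $(a,p)$ form a finite dimensional mechanical system [2, 3] with full monodromy $M=a^{-1}M_p\,a$ and Poisson brackets (PB)

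$$
\{a_1,a_2\}=\frac{\pi}{k}\big(Q_{12}(p)\,a_1a_2-a_1a_2\,R_{12}\big),\qquad
\{M_{p1},a_2\}=\frac{2\pi}{k}\,\sigma_{12}M_{p1}a_2,\qquad \{M_{p1},M_{p2}\}=0. \tag{1.1}
$$

Here $Q(p)$ is the trigonometric dynamical $r$-matrix, $\sigma$ is the Cartan part of the Casimir tensor, and the *exchange $r$-matrix* $R$ has to be chosen.

For $SU(2)$ and the standard constant $R$, Atanasova, Furlan and Hadjiivanov [1] expressed $a$ through Euler angles, as had been done for the top in [4]. They reduced the symplectic form to $d(p\,d\xi+\delta\,d\alpha)$, where $\delta$ is an explicit complex function, and derived (1.1) from it. Their result raises two questions.

The first is whether such a formula exists in higher rank, where the constant $r$-matrices form the Belavin-Drinfeld (BD) families [5]. For the standard $R$, cluster theory gives log-canonical coordinates for the monodromy [8], and a birational Poisson map of Gekhtman and Voloshyn [10] relates the other BD structures to the standard one. The existence of canonical variables for $M$ is therefore known. The cluster variables are, however, coupled through a quiver.

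Theorem 1 gives a closed formula for $a$ itself, for every simple group and every BD $r$-matrix, in which the variables decouple completely. The symplectic form becomes the sum of a free Cartan term and one rank one term for each positive root. The construction uses three earlier ideas:

- the root subgroup factorization of Lu [11], complexified by Pickrell [12];
- the relation between the monodromy and the double of a Borel subgroup [9, 13];
- the nilpotent iteration of [10].

The second question is whether complex brackets can be avoided for a compact group $K$. No real *constant* $R$ exists. Ariel, Rubio and Zambon [14] recently formulated and proved this as the absence of a Dirac complement to the diagonal in $\mathfrak k\oplus\bar{\mathfrak k}$. On the other hand, Balog, Fehér and Palla [6] found real monodromy dependent solutions $R(M)$ near the unit element. The cohomology class of the Wess-Zumino form excludes a global *symplectic* structure. This alone does not exclude a global Poisson bracket that degenerates somewhere. The complex brackets with constant $R$ are of just this kind.

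Theorem 2 answers this question. A real $R(M)$ exists on a connected, conjugation invariant open subset of $K$ if and only if the corresponding part of the Weyl alcove misses one of the walls. To our knowledge this is new even for $SU(2)$. It also follows that the Cartan-Dirac structure on $K$ has no Dirac complement, constant or not.

In Section 2 we compute the symplectic form in generalized Euler angles, and in Section 3 we invert it. Real $r$-matrices are constructed in Section 4. In Section 5 we prove that their domains are the largest possible. Section 6 contains a discussion.

## 2. Chiral symplectic form in generalized Euler angles

Let $G$ be a simply connected complex simple Lie group of rank $\ell$, with $\nu$ positive roots, Cartan subgroup $H$ and Borel subgroups $B_\pm=HN_\pm$. The invariant form $\langle\,,\rangle$ on $\mathfrak g$ is normalized so that long roots have squared length 2. For $SL(n)$ it is the trace form. We use it to identify $\mathfrak h^*$ with $\mathfrak h$. Put

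$$
t\equiv M_p=e^{x},\qquad x=\frac{2\pi i}{k}\,p\in\mathfrak h,\qquad \Theta=da\,a^{-1}.
$$

In this section and the next, $p$ is regular: $\alpha(p)\notin k\mathbb Z$ for all roots $\alpha$.

A constant exchange $r$-matrix is a skew operator $R$ on $\mathfrak g$ obeying the modified Yang-Baxter equation. With $R_\pm=R\pm1$, this equation says that $\{(R_+\zeta,R_-\zeta):\zeta\in\mathfrak g\}$ is the Lie algebra of a connected subgroup $G_R\subset G\times G$. The map $(M_+,M_-)\mapsto M_+M_-^{-1}$ is a local diffeomorphism from $G_R$ to $G$. The symplectic form of the zero modes is [2, 3]

$$
\Omega=\frac{k}{4\pi}(\omega-\rho),\qquad
\omega=\langle\Theta\wedge(2\,dx+\mathrm{Ad}_t\Theta)\rangle,\qquad
\rho=\langle M_+^{-1}dM_+\wedge M_-^{-1}dM_-\rangle, \tag{2.1}
$$

where $M_+M_-^{-1}=M=a^{-1}ta$.

By the BD theorem [5], every constant $R$ has, in a suitable triangular decomposition, the form

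$$
R|_{\mathfrak n_\pm}=\pm\frac{1+\tau_\pm}{1-\tau_\pm},\qquad R|_{\mathfrak h}=S. \tag{2.2}
$$

Here $\tau_\pm$ are mutually transposed nilpotent endomorphisms of the Lie algebras $\mathfrak n_\pm$. The operator $S$ on $\mathfrak h$ is skew and obeys a linear condition that we shall not need explicitly. The standard $r$-matrix has $\tau_\pm=0=S$. We also write $\tau_\pm$ for the corresponding endomorphisms of $N_\pm$. By (2.2), $G_R$ contains the elements

$$
(\tau_-Y,\,Y),\qquad (z_+,z_-)=\big(e^{(S+1)y},e^{(S-1)y}\big),\qquad (X,\,\tau_+X) \tag{2.3}
$$

for all $Y\in N_-$, $y\in\mathfrak h$ and $X\in N_+$.

**Rules of computation.** For $G$-valued functions define the Polyakov-Wiegmann 2-forms

$$
(f|g)=\langle f^{-1}df\wedge dg\,g^{-1}\rangle,\qquad
(f_1|\dots|f_m)=\sum_{j=2}^m(f_1\cdots f_{j-1}|f_j).
$$

They have three properties.

(a) Consecutive entries can be merged:
$$(\dots|f_i|\dots|f_j|\dots)=(\dots|f_i\cdots f_j|\dots)+(f_i|\dots|f_j).$$
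This follows from the identity $(f|g)+(fg|h)=(f|gh)+(g|h)$.

(b) $(f|f^{-1})=0$ and $(f_m^{-1}|\dots|f_1^{-1})=-(f_1|\dots|f_m)$.

(c) If all entries lie in one Borel subgroup containing $H$, they can be replaced by their $H$-components, because a Borel subalgebra is orthogonal to its nilradical. On $H$ one has $(e^\lambda|e^\mu)=\langle d\lambda\wedge d\mu\rangle$.

In this notation

$$
\omega=-(a^{-1}|t|a),\qquad \rho=-(M_+|M_-^{-1}). \tag{2.4}
$$

The Wess-Zumino form $\theta(g)=\frac16\langle g^{-1}dg\wedge[g^{-1}dg,g^{-1}dg]\rangle$ satisfies $\theta(fg)=\theta(f)+\theta(g)-d(f|g)$. Hence $d\omega=\theta(M)$.

**The Euler product.** Fix a reduced expression $s_{i_1}\cdots s_{i_\nu}$ of the longest element of the Weyl group. It orders the positive roots as $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$, where the $\alpha_i$ are the simple roots. Let $\iota_j:SL(2)\to G$ be a root homomorphism for $\beta_j$. It pulls $\langle\,,\rangle$ back to $m_j\,\mathrm{tr}$, where $m_j=2/\langle\beta_j,\beta_j\rangle$. Introduce complex angles $\phi_j,\chi_j$ by

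$$
g_j=\iota_j\begin{pmatrix}c_j&\psi_j^+\\ \psi_j^-&c_j\end{pmatrix},\qquad
c_j=\cos\chi_j\ne0,\qquad \psi_j^\pm=\pm e^{\mp2i\phi_j}\sin\chi_j . \tag{2.5}
$$

Each $g_j$ has two Gauss decompositions, $g_j=L_jD_jU_j=U_jD_j^{-1}L_j$, with

$$
L_j=\iota_j\begin{pmatrix}1&0\\ \psi_j^-/c_j&1\end{pmatrix},\qquad
D_j=\iota_j\begin{pmatrix}c_j&0\\0&c_j^{-1}\end{pmatrix},\qquad
U_j=\iota_j\begin{pmatrix}1&\psi_j^+/c_j\\0&1\end{pmatrix}.
$$

A $2\times2$ computation gives

$$
(L_j|D_j|U_j)=-(U_j|D_j^{-1}|L_j)=m_jc_j^2\,d\frac{\psi^-_j}{c_j}\wedge d\frac{\psi^+_j}{c_j}
=m_j\frac{d\psi_j^-\wedge d\psi_j^+}{1+\psi_j^+\psi_j^-}=\frac{2\pi}{k}\,d\delta_j\wedge d\phi_j, \tag{2.6}
$$

where

$$
\delta_j=-\frac{2ik}{\pi}\,m_j\log\cos\chi_j . \tag{2.7}
$$

We claim that the ordered product also has two decompositions,

$$
E:=g_1\cdots g_\nu=LDU=U'D^{-1}L',\qquad D=D_1\cdots D_\nu, \tag{2.8}
$$

with $L,L'\in N_-$ and $U,U'\in N_+$, and that

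$$
(L|D|U)=(g_1|\dots|g_\nu)-(D_1|\dots|D_\nu)+\sum_j(L_j|D_j|U_j). \tag{2.9}
$$

We follow the induction of [11, 12] and keep track of the 2-forms. The set $\{\beta_1,\dots,\beta_j,-\beta_{j+1},\dots,-\beta_\nu\}$ is the image of the negative roots under $s_{i_1}\cdots s_{i_j}$. It therefore defines a maximal unipotent subgroup $N^{(j)}$, and $N^{(j)}=(N^{(j)}\cap N_-)(N^{(j)}\cap N_+)$.

Suppose that $g_1\cdots g_j=L_{(j)}D_{(j)}U_{(j)}$ with $L_{(j)}\in N_-$, $D_{(j)}=D_1\cdots D_j$ and $U_{(j)}\in N^{(j)}\cap N_+$. Since $L_{j+1}\in N^{(j)}$, we can write $U_{(j)}L_{j+1}=\tilde L\tilde U$ with $\tilde L\in N^{(j)}\cap N_-$ and $\tilde U\in N^{(j)}\cap N_+$. The next decomposition then has

$$
L_{(j+1)}=L_{(j)}D_{(j)}\tilde LD_{(j)}^{-1},\qquad
U_{(j+1)}=D_{j+1}^{-1}\tilde UD_{j+1}U_{j+1}\in N^{(j+1)}\cap N_+ .
$$

Now evaluate $(L_{(j)}|D_{(j)}|U_{(j)}|L_{j+1}|D_{j+1}|U_{j+1})$ in two ways. First, merge the first three and the last three entries. Second, replace $U_{(j)}|L_{j+1}$ by $\tilde L|\tilde U$ and move the two diagonal factors to the middle. By (a) and (c) these moves do not change the form. The two evaluations give

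$$
(L_{(j)}|D_{(j)}|U_{(j)})+(L_{j+1}|D_{j+1}|U_{j+1})+(g_1\cdots g_j|g_{j+1})
=(L_{(j+1)}|D_{(j+1)}|U_{(j+1)})+(D_{(j)}|D_{j+1}).
$$

Summing over $j$ proves (2.9).

Exchanging positive and negative roots gives the second decomposition in (2.8), together with the analogue of (2.9) in which $D_j^{-1}$ replaces $D_j$. The first two terms on the right of (2.9) are the same in both cases. By (2.6),

$$
(L|D|U)-(U'|D^{-1}|L')=\frac{4\pi}{k}\sum_j d\delta_j\wedge d\phi_j . \tag{2.10}
$$

**Parametrization of the zero modes.** Since $p$ is regular, there is a unique $n\in N_+$ with

$$
n^{-1}t\,n=U't . \tag{2.11}
$$

It is found by recursion on the height of the roots, and the only denominators that occur are $1-e^{\alpha(x)}$. Define also

$$
W=(tD)L^{-1}(tD)^{-1}L'\in N_-,\qquad Y=\cdots(\tau_-^2W)(\tau_-W)\,W . \tag{2.12}
$$

The product is finite, and $Y=(\tau_-Y)W$. Our parametrization is

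$$
\boxed{\,a=h\,n\,L\,(tD)^{-1}(\tau_-Y)^{-1},\qquad h=e^{i\xi},\quad \xi\in\mathfrak h .\,} \tag{2.13}
$$

For the standard $r$-matrix the last factor equals 1.

Write $a=(hnh^{-1})u$ and set

$$
u=hL(tD)^{-1}(\tau_-Y)^{-1}\in B_-,\qquad b=hU'h^{-1}t\in B_+,\qquad Z=tD^2U\in B_+ .
$$

Then $uY=h(tD)^{-1}L'$, and (2.8) gives $u(\tau_-Y)Z=hE=b\,uY$. With (2.11) this shows that

$$
M=u^{-1}b\,u=(\tau_-Y)\,Z\,Y^{-1}. \tag{2.14}
$$

By (a)–(c) the unipotent factor $hnh^{-1}$ drops out of (2.4), so that $\omega=-(u^{-1}|b|u)$.

To compute $\rho$, put

$$
J=p+\frac12\sum_j\delta_j\beta_j,\qquad y=\frac{i\pi}{k}J, \tag{2.15}
$$

so that $z_+z_-^{-1}=e^{2y}=tD^2$. Let $\bar U=z_-^{-1}Uz_-$ and $X=\bar U(\tau_+\bar U)(\tau_+^2\bar U)\cdots$. Then $Z=z_+X(\tau_+X)^{-1}z_-^{-1}$, and $M=M_+M_-^{-1}$ with

$$
M_+=(\tau_-Y)\,z_+X,\qquad M_-=Y\,z_-(\tau_+X).
$$

This pair is the product of the three elements (2.3) of $G_R$.

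Skewness of $R$ implies $\langle R_+\zeta,R_+\zeta'\rangle=\langle R_-\zeta,R_-\zeta'\rangle$. The two projections of $G_R$ to $G$ thus induce the same bilinear form, and so $(\tau_-Y|z_+|X)=(Y|z_-|\tau_+X)$. Using (a)–(c) we obtain

$$
-\rho=\big(\tau_-Y\,|\,z_+|\,X\,|\,(\tau_+X)^{-1}|\,z_-^{-1}|\,Y^{-1}\big)=(\tau_-Y|Z|Y^{-1})-2\langle dy\wedge S\,dy\rangle .
$$

By (2.14) the words $(\tau_-Y|Z|Y^{-1})$ and $(u^{-1}|b|u)$ have the same product. Their difference is therefore unchanged if both are extended by $u$ on the left and by $Y$ on the right. Since $(u|\tau_-Y)=(u|Y)=0$ by (c),

$$
\omega-\rho+2\langle dy\wedge S\,dy\rangle=(u|\tau_-Y|Z)-(b|u|Y)=\big(u(\tau_-Y)\,\big|\,Z\big)-(b\,|\,uY). \tag{2.16}
$$

To evaluate the last two terms, consider the words $(h|L|(tD)^{-1}|tD^2|U)$ and $(h|U'|h^{-1}t|h(tD)^{-1}|L')$. In each of them, merge either the first three and the last two entries, or the third and the fourth. Comparing the results gives

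$$
\begin{aligned}
\big(u(\tau_-Y)\,\big|\,Z\big)&=(h|E)+(L|D|U)+(h|D)-(t|D)+(h|t),\\
(b\,|\,uY)&=(h|E)+(U'|D^{-1}|L')+(h|D)-(t|D)-(h|t).
\end{aligned}
$$

We have $2(h|t)=\frac{4\pi}{k}\langle dp\wedge d\xi\rangle$. Equations (2.10), (2.15) and (2.16) now yield

$$
\Omega=\langle dp\wedge d\xi\rangle+\sum_jd\delta_j\wedge d\phi_j+\frac{\pi}{2k}\langle dJ\wedge S\,dJ\rangle . \tag{2.17}
$$

By (2.15), the last term is absorbed by the shifts

$$
\hat\xi=\xi+\frac{\pi}{2k}SJ,\qquad \hat\phi_j=\phi_j+\frac{\pi}{4k}\beta_j(SJ). \tag{2.18}
$$

By (2.6) and (2.18), the form (2.17) is nondegenerate in the variables $(p,\xi,\psi_j^\pm)$. Their number is $2\ell+2\nu=\dim G+\ell$, so they are local coordinates for $(a,p)$. Moreover, $(a,t)$ depends rationally on $(h,t,c_j,\psi_j^\pm)$. This algebraic map has open image, so by Chevalley's theorem the image contains a nonempty Zariski open set. We have proved the following.

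**Theorem 1.** *Let $G$ be simple, let $R$ be any constant exchange $r$-matrix, and fix any reduced expression of the longest Weyl group element. Then (2.13) is a locally biholomorphic parametrization of the zero modes. It is defined whenever $p$ is regular and all $c_j\neq0$, and it covers a dense Zariski open set of pairs $(a,M_p)$. In this parametrization*

$$
\Omega=d\Big(\langle p,d\hat\xi\rangle+\sum_{j=1}^{\nu}\delta_j\,d\hat\phi_j\Big), \tag{2.19}
$$

*with $\delta_j$ given by (2.7). At points where $\psi_j^+\psi_j^-=0$, the coordinates $\psi_j^\pm$ replace the polar variables $(\delta_j,\phi_j)$ according to (2.6).*

**Remark.** For $SL(2)$ write $p$ for $\alpha_1(p)$. Then (2.13) and (2.14) give

$$
a^1_2a^2_1=\frac{1-c_1^{-2}}{e^{2\pi ip/k}-1},\qquad M^2_2=e^{-i\pi p/k}c_1^{-2}=e^{-i\pi(p+\delta_1)/k}.
$$

In terms of the ordinary Euler angle $\beta$ of $a$, one has $a^1_2a^2_1=-\sin^2\beta$. Hence $M_2^2=e^{-i\pi p/k}\cos^2\beta+e^{i\pi p/k}\sin^2\beta$, and $p+\delta_1$ is the momentum $\delta(p,\beta)$ found in [1].

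## 3. Poisson brackets

We use the sign convention of [1]: the vector field $\{\,\cdot\,,f\}$ is defined by $\Omega(\,\cdot\,,\{\cdot,f\})=df$. In an orthonormal basis of $\mathfrak h$, the nonzero brackets following from (2.19) are

$$
\{\hat\xi_i,p_i\}=1,\qquad \{\hat\phi_j,\delta_j\}=1 . \tag{3.1}
$$

Equivalently, the variables $\hat\psi_j^\pm=\pm e^{\mp2i\hat\phi_j}\sin\chi_j$ form $\nu$ mutually commuting classical $q$-oscillators:

$$
\{\hat\psi_j^+,\hat\psi_j^-\}=\frac{2\pi}{k\,m_j}\big(1+\hat\psi_j^+\hat\psi_j^-\big). \tag{3.2}
$$

We now check that these brackets reproduce (1.1). For later use we allow $R=R(M)$ to be any smooth skew operator depending on the monodromy. The relation between $R$ and $\rho$ obtained below is known [6, 7]. We derive it in the form we need.

Identify tensors with operators by $(e\otimes e')\zeta=e\,\langle e',\zeta\rangle$, and put $A=\mathrm{Ad}_t$. In (1.1), $\sigma$ is the orthogonal projection onto $\mathfrak h$. The operator $Q$ vanishes on $\mathfrak h$ and equals $(A+1)/(A-1)$ on $\mathfrak h^\perp$. Thus

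$$
(A-1)Q+2\sigma=A+1 . \tag{3.3}
$$

Take a covector $\varphi=\langle\eta,\Theta\rangle+\langle\mu,dx\rangle$ with $\eta\in\mathfrak g$ and $\mu\in\mathfrak h$. Set $\zeta=\mathrm{Ad}_a^{-1}\eta$ and $\eta'=\mathrm{Ad}_aR\zeta$. The bivector (1.1) maps $\varphi$ to $\frac{\pi}{k}\mathcal X_\varphi$, where

$$
\Theta(\mathcal X_\varphi)=Q\eta-\eta'-2\mu,\qquad dx(\mathcal X_\varphi)=2\sigma\eta . \tag{3.4}
$$

We have $dM\,M^{-1}=\mathrm{Ad}_a^{-1}\big((A-1)\Theta+dx\big)$. By (3.3), the monodromy varies along $\mathcal X_\varphi$ as

$$
\mathcal X_\varphi(M)=v_\zeta(M):=(R_+\zeta)M-M(R_-\zeta). \tag{3.5}
$$

Wherever the map $\zeta\mapsto v_\zeta(M)$ is bijective, define a 2-form $\rho_R$ on the group by

$$
\begin{aligned}
\rho_R(v_{\zeta'},v_\zeta)&=\langle v_{\zeta'}M^{-1},\,R_+\zeta+\mathrm{Ad}_MR_-\zeta\rangle\\
&=\langle R_+\zeta',\mathrm{Ad}_MR_-\zeta\rangle-\langle R_+\zeta,\mathrm{Ad}_MR_-\zeta'\rangle .
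\end{aligned} \tag{3.6}
$$

For constant $R$, the field $v_\zeta$ comes from the variation $M_\pm\mapsto e^{\varepsilon R_\pm\zeta}M_\pm$. The second line of (3.6) then shows that $\rho_R$ is the form $\rho$ of (2.1).

From (3.3), (3.4) and the first line of (3.6) we find

$$
\begin{aligned}
\omega(\,\cdot\,,\mathcal X_\varphi)&=\langle\Theta,(A+2+A^{-1})\eta-(A-A^{-1})\eta'\rangle+\langle dx,2\eta'+4\mu\rangle,\\
M^*\rho_R(\,\cdot\,,\mathcal X_\varphi)&=\langle\Theta,(A-2+A^{-1})\eta-(A-A^{-1})\eta'\rangle+\langle dx,2\eta'\rangle .
\end{aligned}
$$

Therefore

$$
(\omega-M^*\rho_R)(\,\cdot\,,\mathcal X_\varphi)=4\varphi . \tag{3.7}
$$

Thus (1.1) is the inverse of $\frac{k}{4\pi}(\omega-M^*\rho_R)$ wherever $\zeta\mapsto v_\zeta$ is bijective. In particular, for every constant $R$, formula (2.13) realizes the quadratic algebra (1.1) in terms of the free variables (3.1).

## 4. Changing the exchange $r$-matrix

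Let $K\subset G$ be the compact real form and $T=K\cap H$, with Lie algebras $\mathfrak k$ and $\mathfrak t$. From now on $a\in K$ and $x\in\mathfrak t$. The conjugacy classes of $K$ are labelled by the points of the closed alcove

$$
\mathcal A=\{p:\ \alpha_1(p)\ge0,\ \dots,\ \alpha_\ell(p)\ge0,\ \alpha_0(p)\le k\},
$$

where $\alpha_0$ is the highest root. The alcove is a simplex. Its walls are $F_j=\{\alpha_j(p)=0\}$ for $j=1,\dots,\ell$, and $F_0=\{\alpha_0(p)=k\}$.

By a *domain* we mean a nonempty connected, conjugation invariant open set $\mathcal U\subset K$. Domains correspond to connected, relatively open sets $V\subset\mathcal A$ through

$$
\mathcal U=\{a^{-1}M_p\,a:\ a\in K,\ p\in V\}.
$$

Let $V^\circ$ be the part of $V$ off the walls. The operators $Q$ and $\sigma$ preserve $\mathfrak k$, so (1.1) is real exactly when $R$ does too.

A *real exchange $r$-matrix on $\mathcal U$* is a smooth map $R:\mathcal U\to\mathfrak{so}(\mathfrak k)$ for which (1.1) satisfies the Jacobi identity on $K\times V^\circ$. We assume neither that the bracket is nondegenerate nor that $R$ is equivariant.

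We construct such an $R$ on each of the $\ell+1$ domains $\mathcal U_j$ given by $V=\mathcal A\setminus F_j$. For $j=0$ it is the canonical $r$-matrix of [6, 17]. For the other values of $j$ it combines that $r$-matrix with $Q$.

Let $x^{(j)}$ be the value of $x$ at the vertex opposite to $F_j$. Let $C_j$ be the centralizer of $e^{x^{(j)}}$ in $K$, with Lie algebra $\mathfrak c_j$. We use the standard slice description [16]:

- The set $O_j=\mathrm{Ad}_{C_j}\{x-x^{(j)}:p\in\mathcal A\setminus F_j\}$ is open and star-shaped in $\mathfrak c_j$.
- The map $(a,w)\mapsto a^{-1}e^{x^{(j)}}e^{w}a$ induces a diffeomorphism $K\times_{C_j}O_j\to\mathcal U_j$.

For $M=e^{x^{(j)}}e^{w}$ with $w\in O_j$, set

$$
R|_{\mathfrak c_j}=f(\mathrm{ad}\,w),\quad f(z)=\coth\frac z2-\frac2z,\qquad
R|_{\mathfrak c_j^\perp}=\frac{\mathrm{Ad}_M+1}{\mathrm{Ad}_M-1}. \tag{4.1}
$$

These expressions have no poles. Indeed, a positive root takes values in $[0,k]$ on $\mathcal A$, and at every point of $\mathcal A\setminus F_j$ the vertex opposite to $F_j$ has positive barycentric weight. A root can thus equal $0$ or $k$ on $\mathcal A\setminus F_j$ only if it has the same value at that vertex. It follows that $\mathrm{Ad}_M-1$ is invertible on $\mathfrak c_j^\perp$, and that the eigenvalues of $\mathrm{ad}\,w$ on $\mathfrak c_j$ have modulus less than $2\pi$.

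The operator (4.1) is real, skew and $C_j$-equivariant. It therefore extends to a smooth $K$-equivariant function on $\mathcal U_j$.

With this $R$, equation (3.4) becomes

$$
\Theta(\mathcal X_\varphi)=Q_j\eta-2\mu,\qquad dx(\mathcal X_\varphi)=2\sigma\eta,
$$

where $Q_j=2\big(\mathrm{ad}(x-x^{(j)})\big)^{-1}$ on $\mathfrak c_j\cap\mathfrak t^\perp$ and $Q_j=0$ on $\mathfrak t\oplus\mathfrak c_j^\perp$. These vectors are tangent to the submanifolds $C_ja\times V^\circ$. On each such submanifold consider the exact form

$$
\omega_j=-2\,d\langle x-x^{(j)},\Theta\rangle=2\langle\Theta\wedge dx\rangle-\langle x-x^{(j)},[\Theta,\Theta]\rangle .
$$

It satisfies

$$
\omega_j(\,\cdot\,,\mathcal X_\varphi)=4\langle\Theta,\sigma\eta\rangle+4\langle\mu,dx\rangle+2\langle\Theta,[x-x^{(j)},Q_j\eta]\rangle=4\varphi .
$$

The bivector (1.1) is thus tangent to a regular foliation and inverts a symplectic form on each leaf. Hence it is Poisson, and (4.1) is a real exchange $r$-matrix on $\mathcal U_j$.

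## 5. Admissible domains for the full monodromy matrix $M$

Let $R$ be an arbitrary real exchange $r$-matrix on a domain $\mathcal U$. We show in four steps that $V$ misses a wall. The main point is Step 3, where a product of Euler type forces the bracket to be nondegenerate.

**Step 1. The fields $v_\zeta$ are in involution on all of $\mathcal U$.** Let $\Pi$ be the bivector (1.1), and put $\varphi_\zeta=\langle\zeta,a^{-1}da\rangle$ for constant $\zeta\in\mathfrak k$. By the Jacobi identity, $[\mathcal X_{\varphi_\zeta},\mathcal X_{\varphi_{\zeta'}}]$ is a constant multiple of the vector field of the Koszul bracket

$$
[\varphi_\zeta,\varphi_{\zeta'}]_\Pi=\mathcal L_{\Pi^\sharp\varphi_\zeta}\varphi_{\zeta'}-\mathcal L_{\Pi^\sharp\varphi_{\zeta'}}\varphi_\zeta-d\,\Pi(\varphi_\zeta,\varphi_{\zeta'}).
$$

If $\mathcal Y$ is a left invariant vector field on $K$, then $\varphi_\zeta(\mathcal Y)$ and $\varphi_{\zeta'}(\mathcal Y)$ are constant. The Leibniz rule gives

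$$
[\varphi_\zeta,\varphi_{\zeta'}]_\Pi(\mathcal Y)=(\mathcal L_{\mathcal Y}\Pi)(\varphi_\zeta,\varphi_{\zeta'}).
$$

The terms of $\Pi$ containing $Q$ and $\sigma$ are invariant under right translations of $a$, so $\mathcal L_{\mathcal Y}$ annihilates them. What remains is linear in $R(M)$ and in its derivatives along conjugations. It is therefore a smooth function of $M$ on the whole of $\mathcal U$.

By (3.5), the $dx$-components of a 1-form do not affect the variation of $M$. In a basis $e_m$ of $\mathfrak k$ we obtain

$$
[v_{e_m},v_{e_{m'}}]=\sum_{m''}c_{mm'}^{m''}(M)\,v_{e_{m''}},\qquad c_{mm'}^{m''}\in C^\infty(\mathcal U). \tag{5.1}
$$

This holds for regular $M$, and hence everywhere by continuity.

Hermann's theorem [18] states that a finitely generated involutive module of vector fields is integrable. Thus $\mathcal U$ is a disjoint union of connected immersed submanifolds, the *leaves*, whose tangent spaces are $\{v_\zeta(M):\zeta\in\mathfrak k\}$. Any curve with $\dot M=v_{\zeta(\lambda)}(M)$ stays in one leaf.

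**Step 2. Transport inside the leaves.** Let $p(\lambda)$, $0\le\lambda\le1$, be a piecewise smooth path in $V$. It may touch the walls. Consider the equation

$$
a^{-1}\dot a=-\tfrac12R(M)\zeta,\qquad \zeta=\mathrm{Ad}_a^{-1}\dot x,\qquad M=a^{-1}e^{x(\lambda)}a . \tag{5.2}
$$

It does not contain the singular operator $Q$, and it is invariant under left multiplication of $a$ by $T$. Since $K$ is compact, its solutions define a diffeomorphism $\Psi:a(0)\mapsto a(1)$ of $K$. This diffeomorphism is $T$-equivariantly isotopic to the identity.

Using $\mathrm{Ad}_M\zeta=\zeta$ we find

$$
\dot MM^{-1}=\zeta-\tfrac12(\mathrm{Ad}_M-1)R\zeta=\tfrac12\,v_\zeta M^{-1}.
$$

Hence $M(a,p(0))$ and $M(\Psi(a),p(1))$ lie in the same leaf. As $V$ is connected, every leaf meets every conjugacy class in $\mathcal U$.

**Step 3. If $V$ meets $F_1,\dots,F_\ell$, there is only one leaf.** For $j=0,\dots,\ell$, let $K_j$ be the subgroup generated by $T$ and the $SU(2)$ subgroup of the root $\alpha_j$. It centralizes $M_p$ for $p\in F_j$.

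Fix $p\in V$. For each $j\ge1$ choose $p_j\in V\cap F_j$ and a path from $p_j$ to $p$, with transport $\Psi_j$. Define an action of $K_j$ on $K$ by

$$
\kappa*_ja=\Psi_j\big(\kappa\,\Psi_j^{-1}(a)\big).
$$

Since $M(\kappa a',p_j)=M(a',p_j)$ for all $a'$, Step 2 shows that $M(\kappa*_ja,p)$ and $M(a,p)$ lie in the same leaf.

On $T$ all these actions coincide with left multiplication. For the reduced expression of Section 2 we therefore have a well defined map

$$
\Phi:\ K_{i_1}\times_TK_{i_2}\times_T\dots\times_TK_{i_\nu}\to K,\qquad
\Phi[\kappa_1,\dots,\kappa_\nu]=\kappa_1*_{i_1}\big(\cdots(\kappa_\nu*_{i_\nu}1)\big). \tag{5.3}
$$

Its source is a closed manifold of dimension $2\nu+\ell=\dim K$.

Deforming each $\Psi_j$ equivariantly to the identity gives a homotopy from $\Phi$ to the product map $[\kappa_1,\dots,\kappa_\nu]\mapsto\kappa_1\cdots\kappa_\nu$. The product map is a morphism of principal $T$-bundles covering the Bott-Samelson resolution of $K/T$, which is a diffeomorphism over the open Schubert cell [19]. It thus has degree one modulo 2. Hence so does $\Phi$, and $\Phi$ is surjective.

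It follows that the entire conjugacy class of $M_p$ lies in one leaf. By Step 2 this leaf is all of $\mathcal U$. A leaf of lower dimension would have measure zero, so $\zeta\mapsto v_\zeta(M)$ is bijective for every $M\in\mathcal U$.

The form $\rho_R$ of (3.6) is then smooth on $\mathcal U$. By (3.7) the bracket (1.1) is nondegenerate, and its inverse $\frac{k}{4\pi}(\omega-M^*\rho_R)$ is closed by the Jacobi identity. Since $d\omega=\theta(M)$, we get

$$
d\rho_R=\theta \tag{5.4}
$$

on the regular part of $\mathcal U$, and by continuity on all of $\mathcal U$.

**Step 4. If $V$ meets all the walls, $\theta$ is not exact on $\mathcal U$.** Suppose that $\theta=d\rho'$ on $\mathcal U$. Then the form

$$
\varpi=\omega-M^*\rho'+2\,d\langle x,\Theta\rangle=\langle\Theta\wedge\mathrm{Ad}_t\Theta\rangle-M^*\rho'+\langle x,[\Theta,\Theta]\rangle \tag{5.5}
$$

is closed on $K\times V$ and basic for the left action of $T$. Its restrictions to $(T\backslash K)\times\{p\}$ define a cohomology class that is independent of $p\in V$.

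Every class in $H^2(T\backslash K,\mathbb R)$ is represented by $\langle x_*,[\Theta,\Theta]\rangle$ for some $x_*=\frac{2\pi i}{k}p_*\in\mathfrak t$. Choose $p_*$ representing the class of $\varpi$. The period of this class over the sphere $T\backslash K_j$ is a fixed nonzero multiple of $\alpha_j(p_*)$.

Compute the same period at a point $p_j\in V\cap F_j$. On $K_j\times\{p_j\}$ we have $\mathrm{Ad}_t\Theta=\Theta$, and $M$ is constant. The first two terms on the right of (5.5) vanish there, so

$$
\alpha_j(p_*)=\alpha_j(p_j),\qquad j=0,\dots,\ell .
$$

The equations with $j\ge1$ give $p_*=0$, while the one with $j=0$ gives $\alpha_0(p_*)=k$. This is a contradiction.

Steps 3 and 4 show that a domain carrying a real exchange $r$-matrix lies in some $\mathcal U_j$. Section 4 gives the converse. Finally, $\mathcal U_j$ retracts by deformation onto $C_j\backslash K$, which has no odd real cohomology because $C_j$ has maximal rank. So $\theta$ is exact on $\mathcal U_j$. We have proved the following.

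**Theorem 2.** *Let $K$ be compact, simple and simply connected. For a domain $\mathcal U\subset K$ the following conditions are equivalent:*

1. *$\mathcal U$ carries a real exchange $r$-matrix;*
2. *$V$ misses at least one wall of the alcove;*
3. *the Wess-Zumino form is exact on $\mathcal U$.*

*In particular, there is no real exchange $r$-matrix on $K$. If $1\in\mathcal U$ and a real exchange $r$-matrix exists on $\mathcal U$, then $\mathcal U\subset\mathcal U_0$ and the bracket (1.1) is nondegenerate.*

For $SU(2)$ the theorem says that one of the two central values $M=\pm1$ must be omitted, and that omitting either one is enough.

**Corollary 1.** *The least number of conjugation invariant open sets, connected or not, that cover $K$ and carry real exchange $r$-matrices is $\ell+1$.*

Indeed, the sets $\mathcal U_j$ form such a cover. Given any other, pass to the alcove and label each connected component of each set by a wall that it misses. The unions of components with equal labels form an open cover $V_0,\dots,V_\ell$ of $\mathcal A$ with $V_j\cap F_j=\emptyset$. By the Knaster-Kuratowski-Mazurkiewicz lemma [20], the sets of such a cover have a common point. This point lies in $\ell+1$ distinct components, and they must belong to distinct sets of the original cover.

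**Corollary 2.** *The Cartan-Dirac structure of $K$ has no Dirac complement over any domain for which $V$ meets all the walls. In particular it has none over $K$.*

To see this, use the trivialization of [15]. It identifies the twisted Courant algebroid $TK\oplus T^*K$ with $K\times(\mathfrak k\oplus\bar{\mathfrak k})$. Up to sign, the anchor is $(\zeta_+,\zeta_-)\mapsto\zeta_+M-M\zeta_-$, and the Cartan-Dirac structure is the diagonal. The Lagrangian complements of the diagonal are the subbundles $\{(R_+(M)\zeta,R_-(M)\zeta)\}$ with $R(M)$ skew.

An involutive complement is a Lie algebroid with anchor $v$, so (5.1) holds. Steps 2 and 3 used only (5.1) to prove that this anchor is bijective. The complement is then the graph of a 2-form whose differential is a nonzero multiple of $\theta$, contrary to Step 4.

## 6. Discussion and outlook

The canonical form found for $SU(2)$ in [1] extends to all simple groups and all constant exchange $r$-matrices, with one rank one term for each positive root. The discrete BD data enter the parametrization only through the last factor of (2.13). The continuous parameter $S$ enters only through the shifts (2.18). The modification of the dynamical $r$-matrix used in [2] for the quasiclassical correspondence is also covered. It consists of rescaling $a$ by a function of $p$ and adding a closed $p$-dependent 2-form to $\Omega$, and the latter is locally a $p$-dependent shift of $\hat\xi$.

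Theorem 2 shows that the complex brackets of [1] are not a consequence of choosing $R$ constant. For a compact group, no smooth choice of $R(M)$ makes (1.1) a real Poisson bracket for all monodromies, even if degenerate brackets are allowed.

Some questions remain open. The chart of Theorem 1 is dense but not global, and its variables are in general complex on the compact group. Theorem 2 does not classify open sets that are not conjugation invariant. Finally, our treatment is classical. Equations (2.13) and (3.2) suggest looking for a realization of the quantum zero modes by commuting $q$-oscillators, including for nonstandard $R$-matrices.
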